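\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\eval}{eval}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}

\title{Regular graphs of degree five or more\\ cannot be counted in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponential generating function $R_k(z)$ for labeled $k$-regular graphs
satisfies a linear differential equation, which has been computed for
$k\le 8$. For $k=3$ and $k=4$ it is an elementary function times a
hypergeometric series with an algebraic argument, like the triple lacunary
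generating function for Hermite polynomials. We prove that for every $k\ge5$
no such formula exists, even if we allow any number of hypergeometric series,
together with repeated integration and repeated solution of second-order linear
equations. We also prove that the order of the differential equation is at most
$$\binom{k-1}{\lfloor (k-1)/2\rfloor},$$
with a smaller bound for even $k$. These bounds equal the orders of all the
equations that have been computed. The binomial coefficient is the exact order
for graphs of maximum degree at most $k$ with generic weights on the degrees.
\end{abstract}

\section{Introduction}

Let $r_{k,n}$ be the number of simple graphs on $\{1,\dots,n\}$ in which every
vertex has degree $k$, and put
$$R_k(z)=\sum_{n=0}^\infty r_{k,n}\frac{z^n}{n!}.$$
In an easier version of this counting problem, loops and multiple edges are
allowed and the half-edges at each vertex are distinguished. The answer is then
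$h_{kn}(0)$, where the Hermite polynomials are normalized by
$\sum_n h_n(u)z^n/n!=e^{uz+z^2/2}$. Gessel and Jayawant \cite{GJ} expressed the
lacunary series $\sum_n h_{3n}(u)z^n/n!$ as an elementary function times a
${}_2F_0$ series with an algebraic argument. Their umbral method also applies to
simple graphs, and gives
\begin{equation}\label{E:three}
R_3(z)=\frac{1}{\sqrt\rho}
\exp\biggl(\frac{z^2}6+\frac{z\alpha^3}6-\frac{(2+z^2)\alpha^2}4-\frac{z\alpha}2\biggr)
\,{}_2F_0\biggl(\frac16,\frac56;-;\frac{3z^2}{2\rho^3}\biggr),
\end{equation}
where $\rho=\sqrt{1+2z^2+z^4/4}$ and $\alpha=(1+z^2/2-\rho)/z$, and
\begin{equation}\label{E:four}
R_4(z)=\sqrt{\frac6\tau}\,\exp\biggl(\frac{z(6-z^2)}{8(2+z)}\biggr)
\,{}_2F_0\biggl(\frac14,\frac34;-;\frac{12z(1-z)(2+z)}{\tau^2}\biggr),
\end{equation}
where $\tau=6+6z-2z^2-z^3$. Formulas of this form were contributed by van Hoeij
to \cite{oeis}.

Read \cite{read} found a recurrence for cubic graphs, and Read and Wormald
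\cite{RW} treated $k=4$; see also \cite{GJR}. Gessel \cite{gessel} proved that
every $R_k$ satisfies a linear differential equation with polynomial
coefficients. Chyzak and Mishna \cite{CM} computed such equations for
$k=5,6,7$, and Brochet, Chyzak and Lairez \cite{BCL} reached $k=8$. For
$k=2,\dots,8$ the orders obtained are
$$1,\quad 2,\quad 2,\quad 6,\quad 6,\quad 20,\quad 19.$$
This work leaves two questions: how the sequence of orders continues, and
whether \eqref{E:three} and \eqref{E:four} have analogues in higher degree.

For the first question it is convenient to introduce weights. Fix $k\ge2$ and
complex numbers $w_0,\dots,w_{k-1}$, and let $w_k=1$. Let $G_w(z)$ be the
exponential generating function for labeled simple graphs with all degrees at
most $k$, where a vertex of degree $d$ has weight $w_d$. If
$w_0=\dots=w_{k-1}=0$ then $G_w=R_k$. Let
$$\mu=\binom{k-1}{\lfloor (k-1)/2\rfloor}.$$

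\begin{theorem}\label{T:order}
(i) For all weights, $G_w$ satisfies a nonzero homogeneous linear differential
equation over $\C(z)$ of order at most $\mu$.

(ii) If $k$ is even, $R_k$ satisfies such an equation of order at most
$$\frac12\biggl[\mu+\binom{k/2-1}{\lfloor (k-1)/4\rfloor}\biggr].$$

(iii) For all $(w_0,\dots,w_{k-1})$ in a nonempty Zariski open subset of
$\C^k$, the least order of such an equation for $G_w$ is exactly $\mu$.
\end{theorem}

For $R_2,\dots,R_{10}$ the bounds are $1,2,2,6,6,20,19,70,66$. We expect them to
be the least orders for every $R_k$, but we do not prove this.

We answer the second question completely, with a broad notion of formula.

\begin{defn}\label{D:closed}
A power series has a \emph{closed form} if it lies in a differential field with
field of constants $\C$ that is built from $\C(z)$ in finitely many steps. Each
step adjoins one of the following, together with its derivatives:

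(a) an element algebraic over the field obtained so far;

(b) a solution of a homogeneous linear differential equation of order at most
two over the field obtained so far;

(c) a solution of a generalized hypergeometric equation
\begin{equation}\label{E:hyp}
\prod_{j=1}^{b}(\theta+\beta_j)\,y=\phi\prod_{i=1}^{a}(\theta+\alpha_i)\,y,
\qquad \theta=\frac{\phi}{\phi'}\frac d{dz},
\end{equation}
where $a+b\ge1$, the parameters are complex numbers, and $\phi$ is a
nonconstant algebraic function of $z$ in the field obtained so far.
\end{defn}

Step (b) covers integrals, exponentials, and the substitution of any function
already constructed into a Gauss, Bessel or Heun function. Step (c) covers every
series ${}_pF_q$ with an algebraic argument, whether or not it converges.

\begin{theorem}\label{T:closed}
The series $R_k(z)$ has a closed form if and only if $k\le4$.
\end{theorem}

Infinite sums of hypergeometric series, such as those found by Behr, Duchamp and
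Penson \cite{BDP} for the higher lacunary Hermite series, are not closed forms
in this sense. The closest results to Theorem \ref{T:closed} that we know are
those of Fres\'an and Jossen \cite{FJ}, who constructed an $E$-function that is
not a polynomial in hypergeometric $E$-functions, and of Fres\'an, Lam and Qin
\cite{FLQ}, who treated $G$-functions with algebraic arguments. Like them, we
isolate a simple factor of a differential Galois group; for step (b) this idea
is in Singer \cite{singer}. The invariant we use to show that the factor is not
hypergeometric is the set of eigenvalues of its $p$-curvature.

In section \ref{S:umbral} we write $G_w$ as an umbral exponential and derive
\eqref{E:three} and \eqref{E:four}. In section \ref{S:order} we attach a
differential module to this exponential and prove Theorem \ref{T:order}. In
section \ref{S:closed} we study its Galois group and prove Theorem
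\ref{T:closed}.

\section{The Umbral Formula}\label{S:umbral}

\subsection{The umbrae $M_1,M_2,\dots$}

We use the umbral calculus in the form given by Rota and Taylor \cite{RT}. Let
$v_m=(-1)^{m-1}/m$. We define a linear functional $\eval$ on polynomials in
$M=(M_1,M_2,\dots)$ by
$$\eval\exp\Bigl(\sum_m x_mM_m\Bigr)=\exp\Bigl(\sum_m v_mx_m^2/2\Bigr),$$
and apply it to power series coefficientwise. Differentiating with respect to
$x_m$ gives the rule
\begin{equation}\label{E:stein}
\eval\bigl(M_mf(M)\bigr)=v_m\eval\bigl((\partial_mf)(M)\bigr),
\end{equation}
where $\partial_m$ is the derivative in the $m$th argument. We write $\eval_-$
for the functional obtained by replacing every $v_m$ with $-v_m$.

Define polynomials $q_d$ and $B_d$ in $\xi=(\xi_1,\xi_2,\dots)$ by
$$\sum_{d}B_d(\xi)y^d=\exp\Bigl(\sum_m\xi_my^m\Bigr),\qquad
\sum_{d}q_d(\xi)y^d=\frac1{\sqrt{1+y^2}}\sum_dB_d(\xi)y^d,$$
and put $Q=\sum_{d\le k}w_dq_d$. Note that $\partial_mB_d=B_{d-m}$ and
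$\partial_mq_d=q_{d-m}$. The next lemma is an umbral form of the scalar product
of symmetric functions used in \cite{gessel}.

\begin{lemma}\label{L:umbral}
(i) $G_w(z)=\eval e^{zQ(M)}$.

(ii) $\lvert\eval_-q_k(M)^n\rvert$ is the number of $k$-regular multigraphs on
$\{1,\dots,n\}$, where a loop contributes $2$ to the degree.
\end{lemma}

\begin{proof}
Let $p_m=x_1^m+\dots+x_n^m$. Then
$\exp(\sum_m v_mp_m^2/2)=\prod_{i,j}(1+x_ix_j)^{1/2}$, where the product is over
all ordered pairs. So on $\prod_{i=1}^n\sum_dq_d(M)x_i^d$ the functionals
$\eval$ and $\eval_-$ take the values
$$\prod_{i<j}(1+x_ix_j)\qquad\text{and}\qquad\prod_{i\le j}(1+x_ix_j)^{-1}.$$
The first product counts simple graphs by degree sequence. The second counts
multigraphs, with a factor $-1$ for each edge. Both parts follow by extracting
coefficients.
\end{proof}

\subsection{Degrees at most four}

In this subsection we omit $\eval$. For each $m$ we have
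$$e^{aM_m}f(M_m)=e^{v_ma^2/2}f(M_m+v_ma),\qquad
e^{aM_m^2}f(M_m)=\frac{f\bigl(M_m/\sqrt{1-2v_ma}\bigr)}{\sqrt{1-2v_ma}}.$$
These are rescalings of \cite[Lemma 2.1(i) and Corollary 2.2]{GJ}. Expanding in
powers of $x$ gives
$$e^{xM_1^3}={}_2F_0(\tfrac16,\tfrac56;-;54x^2),\qquad
e^{xM_1^4}={}_2F_0(\tfrac14,\tfrac34;-;16x).$$

We have $R_0=e^z$, $R_1=e^{z^2/2}$ and $R_2=e^{-z/2-z^2/4}/\sqrt{1-z}$. Since
$q_3=\xi_3+\xi_1\xi_2+\xi_1^3/6-\xi_1/2$, eliminating $M_3$ and $M_2$ gives
$$R_3=e^{z^2/6}\exp\bigl(zM_1^3/6-z^2M_1^2/4-zM_1/2\bigr).$$
As in \cite{GJ}, we shift $M_1$ by $\alpha$ to remove the linear term. The
coefficient of $M_1^2$ becomes $(1-\rho)/2$, and the second rule gives
\eqref{E:three}.

Similarly,
$q_4=\xi_4+\xi_1\xi_3+\xi_2^2/2+\xi_2(\xi_1^2-1)/2+\xi_1^4/24-\xi_1^2/4+3/8$.
Eliminating $M_4$, $M_3$ and $M_2$ gives
$$R_4=\frac1{\sqrt{1+z/2}}\exp\biggl(\frac{z(6-z^2)}{8(2+z)}
-\frac{z(1-z)(3+z)}{6(2+z)}M_1^2+\frac{z(1-z)}{12(2+z)}M_1^4\biggr),$$
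and the second rule gives \eqref{E:four}. Thus $R_k$ has a closed form for
$k\le4$.

\section{The Order of the Equation}\label{S:order}

\subsection{The module $H$ and its dimension}

From now on $\xi=(\xi_1,\dots,\xi_k)$ and $K=\C(z)$. Put
$$S=zQ(\xi)-\sum_{m=1}^k\frac{\xi_m^2}{2v_m},\qquad
D_m=\partial_m+(\partial_mS),\qquad \nabla=\frac{\partial}{\partial z}+Q.$$
The operators $D_m$ and $\nabla$ on $K[\xi]$ commute, so
$$H=K[\xi]\Big/\sum_mD_mK[\xi]$$
is a differential module over $K$, with derivation $\nabla$. It is a twisted de
Rham cohomology group, of the kind studied in \cite{sabbah}, and is in substance
the space in which the reductions of \cite{CM} take place.

A \emph{solution} of a differential module is a linear map to a differential
ring that carries $\nabla$ to $d/dz$. By \eqref{E:stein}, the map
$$f_0(g)=\eval\bigl(g(M)e^{zQ(M)}\bigr)\in\C((z))$$
is a solution of $H$, and $f_0(1)=G_w$.

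\begin{lemma}\label{L:bell}
Let $1\le j<k$ and $x=(x_1,\dots,x_j,0,0,\dots)$. If
$B_{k-1}(x)=\dots=B_{k-j}(x)=0$, then $x=0$.
\end{lemma}

\begin{proof}
The recurrence
\begin{equation}\label{E:rec}
dB_d(x)=\sum_{m=1}^jmx_mB_{d-m}(x)
\end{equation}
shows that $B_d(x)=0$ for all $d\ge k-j$. So $\exp(\sum_mx_my^m)$ is a
polynomial in $y$, which forces $x=0$.
\end{proof}

Give $\xi_m$ the degree $d_m=\min(m,k/2)$. Then $S$ has degree $k$, and its part
of degree $k$ is
$$W=zB_k(\xi_1,\dots,\xi_{\lfloor k/2\rfloor},0,\dots,0)
-\sum_{m\ge k/2}\frac{\xi_m^2}{2v_m}.$$
Let $J=K[\xi]/(\partial_1W,\dots,\partial_kW)$.

\begin{lemma}\label{L:dim}
The polynomials $\partial_mW$ form a regular sequence, and $\dim_KJ=\mu$. For
the filtration by degree, both $H$ and
$K[\xi]/(\partial_1S,\dots,\partial_kS)$ have associated graded space $J$.
\end{lemma}

\begin{proof}
Divide $\partial_mW$ by $z$ for each $m<k/2$, and then set $z=0$ in all $k$
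derivatives. We obtain $B_{k-m}(\xi_1,\dots,\xi_{\lfloor k/2\rfloor},0,\dots,0)$
for $m<k/2$, and a nonzero multiple of $\xi_m$ for $m\ge k/2$. By Lemma
\ref{L:bell} their only common zero is the origin. For weighted homogeneous
polynomials this is an open condition, so it holds for generic $z$. Hence the
sequence is regular, and the Hilbert series of $J$ is
$\prod_m(1-s^{k-d_m})/(1-s^{d_m})$. Its value at $s=1$ is
$\prod_{m<k/2}(k-m)/m=\mu$.

The Koszul complexes of the $D_m$ and of the $\partial_mS$ are filtered by
degree. The associated graded complex of each is the Koszul complex of the
$\partial_mW$, which is a resolution of $J$. This proves the last assertion.
\end{proof}

The elements $1,\nabla1,\dots,\nabla^\mu1$ of $H$ are therefore linearly
dependent over $K$. Applying $f_0$ proves Theorem \ref{T:order}(i).

Now let $k$ be even and $Q=q_k$. The involution
$\iota:\xi_m\mapsto(-1)^m\xi_m$ fixes $S$, so it acts on $H$. Its fixed space
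$H^+$ is a submodule containing $1$. The Koszul resolution shows that the graded
trace of $\iota$ on $J$ is
$$\prod_m\frac{1-(-1)^ms^{k-d_m}}{1-(-1)^ms^{d_m}}.$$
At $s=1$ this is $\prod_{i<k/4}(k/2-i)/i=\binom{k/2-1}{\lfloor(k-1)/4\rfloor}$.
Since $\dim H^+$ is the average of this number and $\mu$, part (ii) follows.

\subsection{Critical points}

Part (iii) is clear for $k=2$, so we assume $k\ge3$. A \emph{critical point} is
a solution in Puiseux series in $z$ of the equations $\partial_mS=0$, that is,
\begin{equation}\label{E:crit}
\xi_m=v_mz\,\partial_mQ(\xi),\qquad 1\le m\le k.
\end{equation}
By Lemma \ref{L:dim} there are $\mu$ critical points, counted with multiplicity.
The value of $S$ at a critical point is a \emph{critical value}. Its derivative
with respect to $z$ is $Q(\xi)$.

\begin{lemma}\label{L:levels}
Exactly one critical point is bounded at $z=0$, and it is simple. Every other
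critical point has a \emph{level} $j$, an integer with $1\le j<k/2$, such that
$Q(\xi)$ has a pole of order exactly $k/(k-2j)$. There are $k-2$ points of level
$1$, all simple. They correspond to the solutions $\lambda$ of
$$\lambda^{k-2}=(k-1)!/z,$$
and their coordinates are Laurent series in $1/\lambda$ with
$\xi_1\sim\lambda$.
\end{lemma}

\begin{proof}
A bounded solution of \eqref{E:crit} tends to $0$, so the first assertion
follows from Hensel's lemma.

For an unbounded solution let $e=\max_m(-\ord\xi_m/m)>0$, and write
$\xi_m=z^{-em}(x_m+o(1))$. Then $x\ne0$. Define a rational number $j<k/2$ by
$e(k-2j)=1$. Equation \eqref{E:crit} becomes
$$x_m+o(1)=v_mz^{2e(m-j)}\bigl(B_{k-m}(x)+o(1)\bigr).$$
Thus $x_m=0$ for $m>j$, so that $j\ge1$, and $B_{k-m}(x)=0$ for $1\le m<j$. By
Lemma \ref{L:bell}, $j$ is an integer and $B_{k-j}(x)\ne0$. The equation for
$m=j$ gives $x_j=v_jB_{k-j}(x)\neq0$. By \eqref{E:rec},
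$kB_k(x)=jx_jB_{k-j}(x)\ne0$. Since $Q(\xi)=z^{-ek}(B_k(x)+o(1))$, the pole has
the stated order.

If $j=1$, substitute $z=(k-1)!\lambda^{2-k}$ and $\xi_m=\lambda^mX_m$ in
\eqref{E:crit}. At $1/\lambda=0$ the equations reduce to $X_m=0$ for $m\geq 2$
and $X_1=X_1^{k-1}$. There are $k-2$ nonzero solutions, all simple, and Hensel's
lemma gives the last assertions.
\end{proof}

\subsection{Reduction modulo a prime}

Finitely many differential modules, homomorphisms and algebraic Puiseux series
can always be defined over a finitely generated subring $\Lambda$ of $\C$. (For
the series this is Eisenstein's theorem.) The ring $\Lambda$ maps onto $\F_p$
for infinitely many primes $p$: specialize it to a number field and take primes
that split completely. This remains true after we enlarge $\Lambda$, for example
by inverting finitely many nonzero elements. By a \emph{general reduction} we
mean reduction by a map $\Lambda\to\F_p$, with $\Lambda$ and $p$ large enough
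for the objects being discussed.

In characteristic $p$ the operator $\nabla^p$ is linear. It is called the
\emph{$p$-curvature} \cite{katz}, and we refer to its eigenvalues as the
eigenvalues of the module. The eigenvalues of a subquotient are among those of
the module. They add in tensor products and change sign in duals. The following
computation is of a standard kind, and we include the proof.

\begin{lemma}\label{L:pcurv}
In a general reduction, and after extending scalars to an algebraically closed
field, $H$ is a direct sum of subspaces indexed by the critical points $\xi^*$.
The dimension of each subspace is the multiplicity of $\xi^*$, and the only
eigenvalue of $\nabla^p$ on it is $Q(\xi^*)^p$. When $\iota$ acts, it permutes
the subspaces as it permutes the points.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{L:dim} remains valid in a general reduction, so the
reduced module has the same definition as $H$. Since $Q$ does not involve $z$,
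we have $\nabla^p=Q^p$. Jacobson's formula
$(\partial+f)^p=\partial^p+f^p+\partial^{p-1}(f)$ gives
$D_m^p=(\partial_mS)^p$.

Let $A$ be the quotient of the polynomial ring by the ideal generated by the
$(\partial_mS)^p$. Then $H=A/\sum_mD_mA$. The local factor $A_{\xi^*}$ of $A$ at
a critical point has dimension $p^k$ times the multiplicity, because the
$\partial_mS$ form a regular sequence. It is stable under the $D_m$, because
they commute with each $\xi_n^p$.

On $A_{\xi^*}$ we have $D_m^p=0$ and $[D_m,\xi_n]=\delta_{mn}$. By Cartier's
lemma \cite[\S5]{katz}, $A_{\xi^*}$ is the direct sum of the spaces
$\xi_1^{i_1}\cdots\xi_k^{i_k}\bigcap_m\ker D_m$ with $0\le i_m<p$. So passing to
the quotient by the images of the $D_m$ divides the dimension by $p^k$. Finally,
$Q^p-Q(\xi^*)^p$ is nilpotent on $A_{\xi^*}$.
\end{proof}

\subsection{Proof that the bound is attained}

Let $\chi(T)=\prod_{\xi^*}(T-Q(\xi^*))$, with multiplicities. This is the
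characteristic polynomial of $Q$ on the quotient by the $\partial_mS$. Since $W$
does not depend on the weights, $\chi$ has coefficients in $\C(z)[w]$.

First regard the weights as indeterminates, and let $F=\C(w_0,\dots,w_{k-1})$.
Lemma \ref{L:levels} holds over $\overline F$ with the same proof. With
$t_d=zw_d$, the equations \eqref{E:crit} read
$$\xi_m/v_m=t_m+t_{m+1}q_1(\xi)+\dots+t_kq_{k-m}(\xi).$$
They can be solved successively for $t_k,\dots,t_1$ as polynomials in $\xi$.
Hence $F(z)[\xi]/(\partial_1S,\dots,\partial_kS)$ is a localization of the
integral domain $\C[w_0,\xi]$. It has dimension $\mu$ over $F(z)$, so it is a
field. Thus $\chi$ is a power of an irreducible polynomial over $F(z)$.

By Lemma \ref{L:levels}, $\chi$ has a simple root in $F[[z]]$, so $\chi$ itself
is irreducible. Its factors over $\overline F(z)$ are conjugate under the Galois
group of $\overline F/F$, and the factor having this root is fixed. So $\chi$ is
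irreducible over $\overline F(z)$.

The Bertini--Noether theorem says that an absolutely irreducible polynomial over
an integral domain stays absolutely irreducible modulo every prime ideal that
avoids a certain nonzero element. It follows that $\chi$ is irreducible over
$\C(z)$ for all $w$ in a nonempty Zariski open set. Fix such a $w$. By the same
theorem, $\chi$ stays irreducible in a general reduction.

By Lemma \ref{L:pcurv}, the eigenvalues of $H$ are then distinct and conjugate
over $\F_p(z)$. So $\nabla^p$ has no nonzero proper invariant subspace. A
nonzero proper submodule of $H$ would give such a subspace, so $H$ is
irreducible. Therefore $1$ generates $H$ and $f_0$ is injective. The derivatives
of $G_w$ span a space of dimension $\mu$ over $K$, which proves Theorem
\ref{T:order}(iii).

\section{The Impossibility Proof}\label{S:closed}

In this section $k\ge5$ and $Q=q_k$. For odd $k$ we put $H^+=H$ and $\nu=k-2$.
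For even $k$ we keep the module $H^+$ defined above and put $\nu=(k-2)/2$. In
both cases $\nu\ge2$ is the number of values of $\lambda^2$ in Lemma
\ref{L:levels}.

We assume familiarity with differential Galois theory, as presented in
\cite{vdPS}. We will construct from $H^+$ a module with a simple Galois group
and two eigenvalues whose ratio is not constant. We will then show that a closed
form for $R_k$ would force this ratio to be constant.

\subsection{Three critical values}

Let $c_0$ be the bounded critical value, and let $c_1,\dots,c_\nu$ be the
critical values of level $1$. The substitution
$(\xi_m,z,\lambda)\mapsto((-1)^m\xi_m,(-1)^kz,-\lambda)$ fixes $S$, so $c_0$ and
$c_1$ are Laurent series in $\epsilon=\lambda^{-2}$. We number the values so
that $c_2$ comes from $c_1$ by the substitution
$\lambda^2\mapsto\zeta\lambda^2$, where $\zeta$ is a primitive $\nu$th root of
unity. This substitution fixes $c_0$.

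\begin{lemma}\label{L:ratio}
The ratio $(c_2'-c_0')/(c_1'-c_0')$ is not constant.
\end{lemma}

\begin{proof}
Write $c_1-c_0=\sum_{i\ge0}a_i\epsilon^{i-1}$. Then $a_0\ne0$, so if the ratio
is constant it equals $\zeta$. In that case $a_i=0$ whenever $i\ne1$ and
$\nu\nmid i$. We have $\nu\ge3$ unless $k=6$. So it suffices to show that
$a_2\ne0$, and that $a_3\ne0$ when $k=6$.

At the point of level $1$, equation \eqref{E:crit} gives
$\xi_m=O(\lambda^{2-m})$, and we may write
$$\xi_1=\lambda e^{\epsilon\sigma},\qquad \xi_2=\tfrac12+\eta,\qquad
\eta=-\tfrac k2+\epsilon\delta,\qquad \xi_3=a/\lambda,\qquad \xi_4=\epsilon b,$$
with $\sigma,\delta,a,b$ bounded. Let $A_j=q_j(0,\xi_2,\xi_3,\dots)$. Then
$A_1=0$, $A_2=\eta$, $A_3=\xi_3$, and
$$A_4=\xi_4+\frac{\eta^2}2+\frac14,\quad A_5=\xi_5+\eta\xi_3,\quad
A_6=\xi_6+\eta\xi_4+\frac{\xi_3^2}2+\frac{\eta^3}6+\frac\eta4-\frac16.$$
With $n_j=(k-1)!/(k-j)!$ we have
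\begin{align*}
S&=\lambda^2\Bigl(\frac{e^{k\epsilon\sigma}}k-\frac{e^{2\epsilon\sigma}}2\Bigr)
+\sum_{j=2}^kn_j\lambda^{2-j}e^{(k-j)\epsilon\sigma}A_j
+\sum_{m=2}^k(-1)^m\frac m2\xi_m^2\\
&=-\frac{k-2}{2k}\lambda^2-\frac{k^2-1}4+\epsilon S_1+\epsilon^2S_2+O(\epsilon^3),
\end{align*}
where
$$S_1=\frac{k-2}2\sigma^2-\frac{kn_3}2\sigma+n_3a-\frac32a^2+\frac{n_4(k^2+2)}8.$$
Since $S$ is stationary, $\sigma=k(k-1)/2+O(\epsilon)$ and
$a=n_3/3+O(\epsilon)$, and the error terms change $S_1$ only by
$O(\epsilon^2)$. Also $c_0=O(z)=o(\epsilon)$. Substituting gives
$$a_2=-\frac{(k-1)(k-2)(k^2+3k+5)}{12}\ne0.$$

For $k=6$ the next term is
$$S_2=\tfrac{16}3\sigma^3-120\sigma^2+60\sigma a+570\sigma-360a
+\delta^2+(20\sigma-180)\delta+2b^2+60b-650.$$
To leading order $\sigma=15$ and $a=20/3$, and stationarity gives $\delta=-60$
and $b=-15$. These values give $S_2=-1550$. Since
$c_0=-\frac5{16}z+O(z^2)$ and $z=120\epsilon^2$, we get $a_3=-1550+75/2\ne0$.
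\end{proof}

\subsection{Exponents at the origin}

Let $\K$ be the algebraic closure of $K$ in the field of Puiseux series. By the
Hukuhara--Turrittin theorem, the formal solutions of a differential module over
$\K$ form a direct sum $\bigoplus_\gamma V_\gamma$. Here $\gamma$ is a
polynomial without constant term in some $z^{-1/n}$, and the solutions in
$V_\gamma$ have the exponential factor $e^\gamma$. We call $\gamma$ an
\emph{exponent} of multiplicity $\dim V_\gamma$, and the order of its pole is
its \emph{degree}.

\begin{lemma}\label{L:exp}
In a general reduction, the eigenvalues of a differential module over $\K$ can
be listed as $(\gamma'+O(1/z))^p$, where $\gamma$ runs through the exponents
with their multiplicities.
\end{lemma}

\begin{proof}
Truncating the Hukuhara--Turrittin basis gives a basis over $\K$ in which the
matrix of $\nabla$ is block diagonal, with blocks $\gamma'+O(1/z)$, up to an
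error of high order. The usual recursion removes the off-diagonal part of the
error. It divides only by the leading coefficients of the differences of the
$\gamma'$, so it can be carried out over a finitely generated ring, and the
resulting decomposition can be reduced.

On the block belonging to $\gamma$, the operator $\vartheta=z(\nabla-\gamma')$
preserves a lattice. Hence so does
$\vartheta^p-\vartheta=z^p(\nabla^p-(\gamma')^p)$, which proves the lemma.
\end{proof}

Let $V=\bigoplus V_\gamma$ be the formal solution space of $H^+$. Let $\gamma_i$
be the polar part of $c_i$, so that $\gamma_0=0$, and let $\kappa=2/(k-2)$. The
$\gamma_i$ with $i\ge1$ are the $\nu$ values of $-(k-2)\lambda^2/(2k)$, and they
have degree $\kappa$.

We now compare Lemmas \ref{L:levels}, \ref{L:pcurv} and \ref{L:exp}. For even
$k$, the involution $\iota$ exchanges the points belonging to $\lambda$ and
$-\lambda$, so each such pair contributes one dimension to $H^+$. The bounded
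point contributes at most one dimension, and $f_0$ is a nonzero element of
$V_0$. We obtain the following description.

\begin{itemize}
\item[($*$)] The exponents $\gamma_0,\dots,\gamma_\nu$ of $H^+$ have
multiplicity one, and all other exponents have degree greater than $\kappa$. In
a general reduction, the only eigenvalue of the form $(\gamma_i'+O(1/z))^p$ is
$(c_i')^p$.
\end{itemize}

\subsection{Simple graphs and multigraphs}

Let $H_-$ be the module defined like $H$, with $-S$ and $-Q$ in place of $S$ and
$Q$. It has the solution $g\mapsto\eval_-(g(M)e^{-zQ(M)})$, which by Lemma
\ref{L:umbral} is related to multigraphs as $f_0$ is to simple graphs.

\begin{lemma}\label{L:dual}
The module $H_-$ is dual to $H$. For even $k$ the duality is invariant under
$\iota$.
\end{lemma}

\begin{proof}
Let $\eta=(\eta_1,\dots,\eta_k)$ be a second set of variables, and let
$$u_m=\int_0^1(\partial_mS)\bigl(\eta+s(\xi-\eta)\bigr)\,ds.$$
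Then $S(\xi)-S(\eta)=\sum_m(\xi_m-\eta_m)u_m$. Consider the form
$$e^{S(\xi)-S(\eta)}\bigwedge_md(\xi_m-\eta_m)\wedge\bigwedge_mdu_m$$
in the variables $\xi,\eta,z$. It is closed, because it is the pullback of a
form of top degree on $\C^{2k}$. Up to sign, its part not involving $dz$ is
$e^{S(\xi)-S(\eta)}\Delta\,d\xi\,d\eta$, where
$$\Delta=\det\biggl(\int_0^1(\partial_m\partial_nS)
\bigl(\eta+s(\xi-\eta)\bigr)\,ds\biggr).$$
Closedness says that the class of $\Delta$ in $H\otimes H_-$ is killed by
$\nabla$. So $\Delta$ defines a homomorphism from the dual of $H_-$ to $H$.

The top-degree part of $\Delta$ is the Bezoutian of the regular sequence
$\partial_1W,\dots,\partial_kW$. The Bezoutian of a finite-dimensional complete
intersection $J$ is a nondegenerate element of $J\otimes J$ \cite{SS}. By Lemma
\ref{L:dim}, our homomorphism is therefore an isomorphism. For even $k$, the
determinant $\Delta$ is unchanged when $\iota$ is applied to both $\xi$ and
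$\eta$.
\end{proof}

We need the following facts from \cite[Chapters 7 and 8]{vdPS}. The differential
Galois group of $H^+$ acts on $V$ and contains three kinds of elements.
\begin{itemize}
\item It contains the exponential torus, whose weight spaces are the $V_\gamma$.
So its Lie algebra is a direct sum $\g=\bigoplus_\beta\g_\beta$ with
$\g_\beta V_\gamma\subset V_{\gamma+\beta}$.
\item It contains the formal monodromy, which fixes $f_0$ and permutes
$V_{\gamma_1},\dots,V_{\gamma_\nu}$ transitively.
\item For each direction it contains the Stokes map, which compares the sums of
the formal solutions on the two sides of that direction. This map is unipotent.
Its logarithm is a sum of elements $X_\beta\in\g_\beta$ for which $e^\beta$ has
maximal decay in that direction.
\end{itemize}

We also need the Ramis--Sibuya theorem \cite{LR}. Suppose that bounded
holomorphic functions on sectors covering a punctured disk differ by
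$O(\exp(-c|z|^{-\kappa'}))$ on the overlaps, with $c>0$. Then the $n$th
coefficient of their common asymptotic series is $O(C^nn!^{1/\kappa'})$ for some
$C$.

\begin{lemma}\label{L:stokes}
For $1\le i\le\nu$ we have $\g_{\gamma_i}V_0=V_{\gamma_i}$ and
$\g_{-\gamma_i}V_{\gamma_i}=V_0$.
\end{lemma}

\begin{proof}
Suppose that $\g_{\gamma_i}f_0=0$ for one $i$. By the formal monodromy this then
holds for all $i$. A Stokes map changes $f_0$ by a linear combination of terms
$X_{\beta_r}\cdots X_{\beta_1}f_0$. In a nonzero term, $\beta_1$ is a nonzero
exponent different from all the $\gamma_i$, so by ($*$) its degree exceeds
$\kappa$. The leading terms of $\beta_1,\dots,\beta_r$ cannot cancel, because
all are negative in the given direction.

Hence the sums of $R_k=f_0(1)$ on adjacent sectors differ by functions that are
exponentially small of some order $\kappa'>\kappa$. It follows that
$r_{k,n}/n!=O(C^nn!^{1/\kappa'})$. But Bender and Canfield \cite{BC} proved
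that, for $kn$ even,
$$r_{k,n}\sim e^{-(k^2-1)/4}\frac{(kn)!}{2^{kn/2}(kn/2)!\,k!^n}.$$
So $r_{k,n}/n!\ge c^nn!^{1/\kappa}$ for some $c>0$ and all large even $n$. This
contradiction proves the first equality.

By Lemma \ref{L:dual}, the dual of $H^+$ has a power series solution with the
value $\eval_-e^{-zQ(M)}$. By Lemma \ref{L:umbral}(ii), the coefficients of this
series are at least as large in absolute value as those of $R_k$. The same
argument shows that $\g_{-\gamma_i}$ maps the dual of $V_0$ onto the dual of
$V_{\gamma_i}$, and this is the second equality.
\end{proof}

\subsection{A simple factor}

The derivatives of $R_k$ span a differential module over $\K$, contained in the
field of Puiseux series. Choose an irreducible submodule $N$ of it. Then $N$ is
a subquotient of $\K\otimes H^+$. The Galois group over $\K$ is connected and
has Lie algebra $\g$, so the solution space $V'$ of $N$ is an irreducible
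subquotient of the $\g$-module $V$.

The inclusion of $N$ in the Puiseux series is a solution with exponent $0$. So
the line $V_0$ occurs in $V'$. By the two equalities in Lemma \ref{L:stokes}, so
does every $V_{\gamma_i}$.

Since $V'$ is irreducible, the image of $\g$ in $\End V'$ is reductive. Let
$\s_1,\dots,\s_r$ be its simple ideals. Then $V'=U_1\otimes\dots\otimes U_r$,
where $U_a$ is a nontrivial irreducible representation of $\s_a$.

\begin{lemma}\label{L:factor}
For some $a$, the submodule $\E$ of $\End N$ corresponding to $\End U_a$ has the
following properties. Its Galois group is the simple adjoint group with Lie
algebra $\s_a$. Its exponents include $\gamma_1,\dots,\gamma_\nu$. In a general
reduction, its eigenvalues include $(c_1'-c_0')^p$ and $(c_2'-c_0')^p$.
\end{lemma}

\begin{proof}
The exponential torus acts projectively on each $U_a$. Choose a basis of weight
vectors in each factor. The tensor products of these vectors form a basis of
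weight vectors of $V'$. By ($*$), each $V_{\gamma_i}$ is spanned by one basis
tensor $e_i$.

Let $i\ge1$. By Lemma \ref{L:stokes}, some element of weight $\gamma_i$ sends
$e_0$ to $e_i$. Its components in the $\s_a$ also have weight $\gamma_i$, and
one of them does not kill $e_0$. So $e_i$ differs from $e_0$ in exactly one
tensor factor, say the factor $a(i)$.

Suppose that $a(i)\ne a(j)$. Making both changes to $e_0$ gives a basis tensor
of weight $\gamma_i+\gamma_j$. This weight has degree at most $\kappa$. But the
tensor is not among $e_0,\dots,e_\nu$, since it differs from $e_0$ in two
factors. This contradicts ($*$). So all the $a(i)$ have a common value $a$.

The first two properties follow. The differential subalgebra $\E$ of $\End N$ is
a matrix algebra, because $\K$ is algebraically closed. Derivations of matrix
algebras are inner, so there are differential modules $N_1$ and $N_2$ with
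$N\cong N_1\otimes N_2$ and $\E=\End N_1$. By what we have shown, there is a
$\beta$ such that $\beta+\gamma_0,\dots,\beta+\gamma_\nu$ are exponents of $N_1$
and $-\beta$ is an exponent of $N_2$.

Let $x_0,\dots,x_\nu$ and $y$ be corresponding eigenvalues, as in Lemma
\ref{L:exp}. Then $x_i+y$ is an eigenvalue of $H^+$ of the form
$(\gamma_i'+O(1/z))^p$. By ($*$) it equals $(c_i')^p$. So
$x_i-x_0=(c_i'-c_0')^p$ is an eigenvalue of $\E$.
\end{proof}

We write $\s=\s_a$, and $\Gamma$ for the Galois group of $\E$.

\subsection{Proof of the theorem}

We say that a module in characteristic $p$ is \emph{aligned} if its eigenvalues
span a space of dimension at most one over $\overline{\F}_p$. If a module is
aligned, then so is every module obtained from it by tensor products, duals,
direct sums and subquotients. By Lemmas \ref{L:ratio} and \ref{L:factor}, a
general reduction of $\E$ is not aligned.

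\begin{lemma}\label{L:hyp}
A general reduction of the module defined by \eqref{E:hyp} is aligned.
\end{lemma}

\begin{proof}
Write the equation as $P_1(\theta)y=\phi P_2(\theta)y$. Since
$\theta\phi=\phi(\theta+1)$, induction gives
$$P_1(\theta)P_1(\theta-1)\cdots P_1(\theta-p+1)\,y
=\phi^pP_2(\theta)P_2(\theta+1)\cdots P_2(\theta+p-1)\,y.$$
The parameters reduce to elements of $\F_p$. So this says that
$\Theta^by=\phi^p\Theta^ay$, where
$\Theta=\theta^p-\theta=(\phi/\phi')^p\nabla^p$. The operators $\Theta$ and
$\phi^p$ are central and $y$ generates the module, so
$\Theta^b=\phi^p\Theta^a$ on the whole module. If $a=b$, all eigenvalues are
zero. Otherwise the nonzero eigenvalues of $\Theta$ satisfy
$\Theta^{b-a}=\phi^p$, so their ratios are roots of unity.
\end{proof}

Now suppose that $R_k$ has a closed form. Enlarge the field in Definition
\ref{D:closed}, without adding constants, so that it is algebraically closed and
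contains a full set of solutions of every linear differential equation over it.
Inside this field we may rearrange and enlarge the tower as follows.

We start from $\K$ and perform the steps of type (c) first, adjoining all
solutions of each equation. This gives a compositum $F_0=L_1\cdots L_t$ of
Picard--Vessiot extensions of $\K$, one for each equation \eqref{E:hyp}. Each
later step $F_j\subset F_{j+1}$ is either algebraic or a Picard--Vessiot
extension for an equation of order at most two. The last field contains $\K$ and
all derivatives of $R_k$, so $N$ has a nonzero solution with values in it.

Consider the Lie algebras of the Galois groups of $N$ over
$\K,F_0,F_1,\dots$. Each is an ideal in the one before. The first is reductive,
so all are ideals in the first, and each either contains $\s$ or commutes with
it. The last kills a nonzero vector of $V'$, so it does not contain $\s$.
Algebraic steps do not change the Lie algebra. This leaves two cases.

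Suppose first that $\s$ is lost at a step of order at most two. Then $\s$ is a
subquotient of $\mathfrak{gl}_2$, so $\Gamma=PGL_2$. The module corresponding to
the adjoint representation of $\Gamma$ is self-dual of dimension three. Its
eigenvalues therefore have the form $0,x,-x$, and it is aligned. The adjoint
representation is faithful, so $\E$ is obtained from this module by tensor
products, duals, direct sums and subquotients. Hence $\E$ is aligned, a
contradiction.

Suppose instead that $\s$ is lost in passing from $\K$ to $F_0$. The Galois
group of $\E$ over $F_0$ is then a finite normal subgroup of $\Gamma$, so it is
trivial. Thus $\operatorname{Gal}(F_0/\K)$ maps onto $\Gamma$, and $t\geq1$.

The normal subgroups $G_j=\operatorname{Gal}(F_0/L_j)$ have trivial
intersection, and the image of each in $\Gamma$ is either trivial or all of
$\Gamma$. If all were mapped onto $\Gamma$, then so would be the iterated
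commutator $[G_1,[G_2,\dots,G_t]]$, because $\Gamma$ is perfect. But this
commutator lies in $\bigcap_jG_j$ and is trivial. So some $G_j$ acts trivially
on the solutions of $\E$.

This means that $\E$ is obtained from the module of the $j$th hypergeometric
equation by tensor products, duals, direct sums and subquotients. By Lemma
\ref{L:hyp}, a general reduction of $\E$ is aligned, which is again a
contradiction. So $R_k$ has no closed form for $k\ge5$, and the proof of Theorem
\ref{T:closed} is complete.

The same conclusion holds for connected $k$-regular graphs, whose generating
function is $\log R_k$. It also holds for $k$-regular multigraphs, since by
Lemma \ref{L:dual} the proof applies with every module replaced by its dual.

The proof also allows higher orders in step (b). The exponents
$\gamma_1,\dots,\gamma_\nu$ of $\E$ span a space of dimension $\varphi(\nu)$
over the rationals, where $\varphi$ is Euler's function. So $\s$ has rank at
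least $\varphi(\nu)$, and it is not a subquotient of $\mathfrak{gl}_d$ for any
$d\le\varphi(\nu)$. Hence for each fixed $d$, only finitely many of the series
$R_k$ acquire a closed form when equations of order at most $d$ are allowed in
step (b).

\end{document}
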